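\documentclass{amsproc}
\usepackage{amssymb,mathrsfs,hyperref}
\allowdisplaybreaks

\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing at Special Points]{On the Non-vanishing of
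$\mathrm{GL}_3\times\mathrm{GL}_2$ $L$-functions at Special Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Hecke--Maass cusp form for $\mathrm{SL}_3(\BZ)$. In this paper, we
study the special values $L(1/2+it_g,F\times g)$ as $g$ runs over Maass newforms
of Laplace eigenvalue $1/4+t_g^2$. We prove that a positive proportion of them
are non-zero on a fixed Hecke congruence group, the same for every $F$. More
precisely, for any $28$ even primitive characters $\chi$, a positive proportion
of the twists $f\otimes\chi$ of the forms $f$ of level one have non-zero special
value. The proportion of $f$ for which $K$ given twists all vanish is
$O(1/\sqrt K)$. If $F$ is replaced by a holomorphic newform, analogous results
hold, in harmonic average, on $|t_f-T|\leqslant T^{\mu}$ for every $0<\mu<1$.
The untwisted family of level one is not covered.
\end{abstract}

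\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Definitions}

Write $\SB$ for an orthonormal Hecke eigenbasis of the Maass cusp forms for
$\mathrm{SL}_2(\BZ)$. A form $f\in\SB$ has Laplace eigenvalue $1/4+t_f^2$, with
$t_f>0$, and Hecke eigenvalues $\lambda_f(n)$. Its special point and its harmonic
weight are
\[
 s_f=\frac12+it_f,\qquad \omega_f=\frac{2}{L(1,\mathrm{Sym}^2f)}.
\]
We fix a cusp form $F$ of degree $\nu$ and level $D$, of one of two kinds:
\begin{itemize}
\item $\nu=3$, $D=1$, and $F$ is a Hecke--Maass cusp form for
$\mathrm{SL}_3(\BZ)$;
\item $\nu=2$, and $F$ is a holomorphic newform of even weight for
$\Gamma_0(D)$.
\end{itemize}
The first is our main concern. We assume neither self-duality nor the Ramanujan
conjecture.

Let $\SX$ be a fixed set of $K$ distinct even primitive Dirichlet characters
$\chi$, whose conductors $q_\chi$ are prime to $D$. The trivial character is
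allowed. The twist $f\otimes\chi$ is a Maass newform of level $q_\chi^2$ and
nebentypus $\chi^2$, with the same special point as $f$. Put
\[
 L_\chi(s,f)=L(s,F\times f\otimes\chi),\qquad
 n(f)=\#\big\{\chi\in\SX: L_\chi(s_f,f)\neq0\big\}.
\]
Finally, let $r_\chi=Dq_\chi^{\nu}$ be the conductor of $F\otimes\chi$.

\subsection{Non-vanishing Results}

For $\nu=2$, special values enter the criterion of Phillips and Sarnak \cite{PS}
for a cusp form to dissolve under deformation. Deshouillers and Iwaniec \cite{DI}
began the study of their non-vanishing, and Luo reached a positive proportion.

\begin{thm*}[Luo \cite{Luo-Weyl}]
Let $Q$ be a newform of weight $4$ and prime level $p$. Then
$L(1/2+it_g,Q\times g)\neq0$ for $\gg T^2$ Hecke--Maass cusp forms $g$ for
$\Gamma_0(p)$ with $t_g\leqslant T$.
\end{thm*}

Qi \cite{Qi-RS} obtained an explicit proportion in the family $\SB$, and treated
the intervals $|t_f-T|\leqslant T^\mu$ with $\mu>3/4$. For the values $L(s_f,f)$,
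positive proportions are due to Xu \cite{Xu} and Qi \cite{Qi-Maass}.

In higher degree, Young \cite{Young} proved the Lindel\"of bound on average for
the second moment of the $\mathrm{GL}_3\times\mathrm{GL}_2$ special values, and
Chandee and Li \cite{CL} did the same for $\mathrm{GL}_4\times\mathrm{GL}_2$. To
our knowledge, a positive proportion of non-vanishing has not been obtained for
$\mathrm{GL}_3\times\mathrm{GL}_2$ on any fixed group. Our main theorem supplies
one.

\begin{thm}\label{thm: main}
There is an absolute constant $c>0$ such that, if $\nu=3$ and $K\geqslant28$, then
\[
 \liminf_{T\to\infty}
 \frac{\#\big\{(f,\chi)\in\SB\times\SX: t_f\leqslant T,\ L_\chi(s_f,f)\neq0\big\}}
 {\#\big\{(f,\chi)\in\SB\times\SX: t_f\leqslant T\big\}}\geqslant c .
\]
\end{thm}

A choice of real characters gives an analogue of Luo's theorem for
$\mathrm{GL}_3$.

\begin{cor}\label{cor: Luo}
Let $N_0=9240^2$. For every Hecke--Maass cusp form $F$ for $\mathrm{SL}_3(\BZ)$,
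a positive proportion of the Maass newforms $g$ of trivial nebentypus and level
dividing $N_0$, ordered by $t_g$, satisfy
\[
 L(1/2+it_g,F\times g)\neq0 .
\]
The lower density is bounded below independently of $F$.
\end{cor}

As $K$ grows, almost every $f$ acquires a non-vanishing twist.

\begin{thm}\label{thm: almost all}
There is an absolute constant $C$ such that, if $\nu=3$, then
\[
 \limsup_{T\to\infty}
 \frac{\#\big\{f\in\SB: t_f\leqslant T,\ n(f)=0\big\}}
 {\#\big\{f\in\SB: t_f\leqslant T\big\}}\leqslant\frac{C}{\sqrt K}.
\]
\end{thm}

Thus, if $\Psi(t)\to\infty$ however slowly, then for a set of $f$ of density one
the degree six $L$-function of $F\times f$ has a twist of conductor at most
$\Psi(t_f)$ that is non-zero at $s_f$.

With harmonic weights we get explicit constants, on short intervals.

\begin{thm}\label{thm: short}
Let $15/16<\mu<1$ and $V=28/(16\mu-15)$ if $\nu=3$. Let $0<\mu<1$ and $V=4/\mu$
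if $\nu=2$. In the sums below, $f$ runs over $|t_f-T|\leqslant T^\mu$. If
$K\geqslant V$, then
\begin{equation}\label{1eq: short}
 \liminf_{T\to\infty}\frac{\sum\omega_f\,n(f)}{K\sum\omega_f}
 >\frac14\bigg(\frac1{\sqrt V}-\frac1{\sqrt K}\bigg)^2 .
\end{equation}
For every $K$,
\begin{equation}\label{1eq: short, 2}
 \limsup_{T\to\infty}\frac{\sum_{n(f)=0}\omega_f}{\sum\omega_f}
 \leqslant\frac{4V}{K}.
\end{equation}
\end{thm}

So for $\nu=2$ the restriction $\mu>3/4$ disappears once a bounded number of
twists is allowed.

\begin{remark}\label{rem: limitation}
Theorem \ref{thm: main} shows that, for each large $T$, one of any $28$ characters
gives a positive proportion. It does not say which one, and the character may
depend on $F$ and $T$. In particular, we do not prove a positive proportion for
the untwisted values $L(s_f,F\times f)$, $f\in\SB$.
\end{remark}

\subsection{Mollified Spectral Moments}\label{sec: moments}

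Fix $0<\mu<1$. Let $T$ be large, $\varPi\asymp T^\mu$, and $\CL=\log T$. For a
function $\phi$ on $\SB$, set
\begin{equation}\label{1eq: E}
 \E\,\phi=\frac{\pi^{3/2}}{2\varPi T}\sum_{f\in\SB}\omega_f\,\phi(f)\,\varphi(t_f),
 \qquad \varphi(t)=\varphi_{T,\varPi}(t)=\exp\bigg(-\frac{(t-T)^2}{\varPi^2}\bigg).
\end{equation}
Fix $\xi>\nu/2$ and $\theta>0$ such that
\begin{equation}\label{1eq: admissible}
 5\xi+8\theta<8\mu\quad(\nu=3),\qquad\qquad \xi+2\theta<1+\mu\quad(\nu=2).
\end{equation}
Let $W\in C_c^\infty[-1,\xi]$. Let $P\in C_c^\infty[-1,\theta]$ be fixed and
real, with $P(0)=1$. Write
\[
 L(s+it_f,F\times f)=\sum_k\frac{a_f(k)}{k^s},\qquad
 \frac1{L(s+it_f,F\times f)}=\sum_l\frac{b_f(l)}{l^s},
\]
and define a partial sum and a mollifier by
\begin{equation}\label{1eq: A, M}
 A_\chi(f)=\sum_k\frac{a_f(k)\chi(k)}{\sqrt k}W\Big(\frac{\log k}{\CL}\Big),\quad
 M_\chi(f)=\sum_l\frac{b_f(l)\chi(l)}{\sqrt l}P\Big(\frac{\log l}{\CL}\Big).
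\end{equation}
For suitable $W$, the two halves of the mollified approximate functional equation
will be, up to a factor of modulus one,
\[
 U_\chi(f)=A_\chi(f)M_\chi(f),\qquad
 U^*_\chi(f)=r_\chi^{-2it_f}\,\overline{A_\chi(f)}\,M_\chi(f).
\]
We denote by $\|W\|$ the $C^J$-norm of $W$, for a sufficiently large fixed $J$.

\begin{thm}\label{thm: moments}
Let $\chi,\chi'\in\SX$ be distinct. As $T\to\infty$, we have $\E\,1=1+o(1)$ and,
uniformly for $\|W\|\leqslant1$,
\begin{align}
 \E\,U_\chi&=W(0)+o(1),\label{1eq: first}\\
 \E\,|U_\chi|^2&=\SV(W)+o(1),\label{1eq: second}\\
 \E\,U_\chi\overline{U_{\chi'}}&=|W(0)|^2+o(1),\label{1eq: cross}\\
 \E\,U^*_\chi\overline{U^*_{\chi'}}&=o(1),\label{1eq: dual}
\end{align}
where
\[
 \SV(W)=\int_0^\infty\!\!\int_0^\infty
 \big|W'(x)P(u)+W(x)P'(u)\big|^2\,\nd x\,\nd u .
\]
\end{thm}

The usual mollifier method would also need the mean of $\epsilon_fU^*_\chi(f)$,
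where $\epsilon_f$ is the rapidly oscillating quotient of gamma factors in the
functional equation. We cannot evaluate this mean for any single $\chi$ when
$\nu=3$. However, $\epsilon_f$ does not depend on $\chi$, and the $U^*_\chi$ are
asymptotically orthogonal by \eqref{1eq: dual}. Hence $\epsilon_f$ can correlate
strongly with only a bounded number of them.

Disposing of a dual sum by the Cauchy inequality and an auxiliary average over
characters is an idea of Luo \cite{Luo-GLn}, developed further by Radziwi\l\l{}
and Yang \cite{RY}. In their work the auxiliary modulus tends to infinity. Here
the mollifier keeps all second moments bounded, so a bounded set of characters
suffices and the group stays fixed. As in \cite{Young}, the off-diagonal terms
are estimated by the Vorono\"{\i} formula.

\subsection*{Notation}

We write $e(x)=\exp(2\pi ix)$. The letter $\eps$ stands for an arbitrarily small
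positive number, not always the same. A quantity is negligible if it is
$O(T^{-C})$ for every fixed $C$. Unless called absolute, implied constants may
depend on $\eps$, $F$, $\SX$, $\mu$, $\xi$, $\theta$ and on fixed smooth
functions. Throughout,
\[
 M=T^\theta,\qquad N=T^{\xi+\theta}.
\]

\section{The Kuznetsov Trace Formula}

Let $h$ be even, holomorphic and rapidly decreasing on
$|\operatorname{Im}t|\leqslant1$. Put $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$ and
$\omega(t)=|\zeta(1+2it)|^{-2}$. Kuznetsov's formula \cite{Kuz} states that, for
$n,n'\geqslant1$,
\begin{equation}\label{2eq: Kuz}
\begin{split}
 \sum_{f\in\SB}\omega_fh(t_f)\lambda_f(n)\lambda_f(n')
 &+\frac1\pi\int_{-\infty}^\infty\omega(t)h(t)\tau_{it}(n)\tau_{it}(n')\,\nd t\\
 &=\delta(n,n')H_0+\sum_{c=1}^\infty\frac{S(n,n';c)}{c}
 H\bigg(\frac{4\pi\sqrt{nn'}}{c}\bigg),
\end{split}
\end{equation}
where $\delta$ is the Kronecker symbol and
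\[
 H_0=\frac1{\pi^2}\int_{-\infty}^\infty h(t)\tanh(\pi t)\,t\,\nd t,\qquad
 H(x)=\frac{2i}\pi\int_{-\infty}^\infty h(t)J_{2it}(x)\frac{t\,\nd t}{\cosh\pi t}.
\]
We shall use $\omega(t)\ll\log^2(|t|+2)$ and the Weil bound
$S(n,n';c)\ll(n,n',c)^{1/2}c^{1/2+\eps}$.

To pass between harmonic and natural averages, we need the Weyl law
$\#\{f:t_f\leqslant T\}\sim T^2/12$ and Luo's bounds for moments of
$L(1,\mathrm{Sym}^2f)$ \cite{Luo-Sym,Luo-Weyl}:
\begin{equation}\label{2eq: Luo}
 \sum_{t_f\leqslant T}\omega_f^{-1}\ll T^2,\qquad
 \sum_{t_f\leqslant T}\omega_f^{2}\ll T^2 .
\end{equation}

\section{Rankin--Selberg $L$-functions}

For the standard facts in this section, see \cite{Goldfeld}, \cite{JPSS} and
\cite[Chapter 5]{IK}.

\subsection{A Majorant for the Coefficients}

Write
\[
 L(s,F)=\sum_n\frac{A(1,n)}{n^s}=\prod_p\prod_{j=1}^\nu(1-\alpha_j(p)p^{-s})^{-1}.
\]
Let $\rho$ be the completely multiplicative function with
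$\rho(p)=\max_j\{1,|\alpha_j(p)|\}$. If $\nu=2$, then $\rho\equiv1$ by Deligne's
bound. If $\nu=3$, then by unitarity the $|\alpha_j(p)|$ are $\rho(p)$, $1$ and
$1/\rho(p)$. This and the Luo--Rudnick--Sarnak bound \cite{LRS} give
\begin{equation}\label{3eq: rho(p)}
 \rho(p)\leqslant|A(1,p)|+2,\qquad \rho(p)\leqslant p^{2/5}.
\end{equation}
The function $L(s,F\times\widetilde F)$ has a simple pole at $s=1$, and its
logarithm has non-negative coefficients. Therefore, for $0<\sigma\leqslant1$,
\begin{equation}\label{3eq: rho}
 \sum_p\frac{\rho(p)^2}{p^{1+\sigma}}\ll\log\frac2\sigma,\qquad
 \sum_p\frac{\rho(p)^4}{p^2}<\infty,\qquad
 \sum_{n\leqslant x}\frac{\rho(n)^2}{n}\ll x^\eps ,
\end{equation}
the last two being consequences of the first and of \eqref{3eq: rho(p)}.

\subsection{The Hecke Relation}

Attach two variables $z_{p,1}$, $z_{p,2}$ to each prime $p$. Define $\bs(m,n)$
multiplicatively by
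\[
 \bs(p^a,p^b)=(z_{p,1}z_{p,2})^a\sum_{i+j=b}z_{p,1}^{\,i}z_{p,2}^{\,j}.
\]
These are distinct irreducible characters of the compact group
$\prod_p\mathrm{U}(2)$. So they are orthonormal for the inner product
$\langle\ ,\ \rangle$ given by its Haar probability measure. They satisfy
\begin{equation}\label{3eq: Hecke}
 \bs(m_1,n_1)\,\bs(m_2,n_2)=\sum_{g|(n_1,n_2)}\bs(m_1m_2g,\,n_1n_2/g^2).
\end{equation}

A polynomial $\bD$ in the $\bs(m,n)$ has two specializations. We get $\bD(f)$ by
taking the $z_{p,i}$ to be the Satake parameters of $f$ multiplied by
$p^{-it_f}$. We get $\bD(t)$ by taking them to be $1$ and $p^{-2it}$. Thus
\begin{equation}\label{3eq: specialize}
 \bs(m,n)(f)=\lambda_f(n)(m^2n)^{-it_f},\qquad
 \bs(m,n)(t)=\tau_{it}(n)(m^2n)^{-it}.
\end{equation}

Let $\ba(k)$ and $\bb(l)$ be the Dirichlet coefficients of the Euler product
\[
 \prod_p\prod_{i=1}^2\prod_{j=1}^\nu\big(1-\alpha_j(p)z_{p,i}\,p^{-s}\big)^{-1}
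\]
and of its reciprocal. Then $\ba(k)(f)=a_f(k)$ and $\bb(l)(f)=b_f(l)$. We define
$\bA_\chi$ and $\bM_\chi$ by \eqref{1eq: A, M}, with $\ba$, $\bb$ in place of
$a_f$, $b_f$. When all $|z_{p,i}|=1$, we have
\begin{equation}\label{3eq: sup}
 |\ba(k)|,\ |\bb(k)|\leqslant\tau_6(k)\rho(k),
\end{equation}
with $\tau_6$ the six-fold divisor function. Expand
\[
 \ba(k)=\sum_{m^2n=k}A(m,n)\bs(m,n),\qquad
 \bb(l)=\sum_{m^2n=l}B(m,n)\bs(m,n).
\]
By the Cauchy identity, $A(p^a,p^b)$ is the Schur polynomial of the partition
$(a+b,a)$ in the $\alpha_j(p)$. If $\nu=2$, then $A(m,n)$ equals $A(1,n)$ for
$(m,D)=1$ and vanishes otherwise. If $\nu=3$, then $A(m,n)$ is the usual Fourier
coefficient of $F$, and
\begin{equation}\label{3eq: Mobius}
 A(m,n)=\sum_{d|(m,n)}\boldsymbol{\mu}(d)A(m/d,1)A(1,n/d),
\end{equation}
with $\boldsymbol{\mu}$ the M\"obius function. Each monomial of $A(p^a,p^b)$ has
size at most $\rho(p)^{a+b}$. Also $B(p^a,p^b)$ is a universal polynomial of
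degree $2a+b$ in the $\alpha_j(p)$, which is zero for $2a+b>6$. Hence
\begin{equation}\label{3eq: A, B}
 A(m,n)\ll(mn)^\eps\rho(mn),\qquad B(m,n)\ll(mn)^\eps\rho(m^2n).
\end{equation}

\subsection{The Functional Equation}

The function $L_\chi(s,f)$ is entire, has polynomial growth in vertical strips,
and has conductor $r_\chi^2$. Since $\chi$ is even, its archimedean root number
$\epsilon_{\infty,f}$ and its gamma factor
\[
 \gamma_f(s)=\prod_{\pm}\prod_{j=1}^\nu\Gamma_{\BR}(s\pm it_f+\varkappa_j),\qquad
 \Gamma_{\BR}(s)=\pi^{-s/2}\Gamma(s/2),
\]
do not depend on $\chi$. The $\varkappa_j$ depend only on $F$ and the parity of
$f$, and $\RE\varkappa_j>-1/2$. Since $f$ is unramified and has trivial central
character, the finite part $\epsilon_\chi$ of the root number is the square of
that of $F\otimes\chi$. So $\epsilon_\chi$ does not depend on $f$. We may
therefore write the functional equation as
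\begin{equation}\label{3eq: FE}
 L_\chi(s_f-w,f)=\epsilon_\chi\,r_\chi^{2w-2it_f}\,G_f(w)\,
 \overline{L_\chi(s_f+\overline w,f)},
\end{equation}
where
\[
 G_f(w)=\epsilon_{\infty,f}\,
 \frac{\overline{\gamma_f(s_f+\overline w)}}{\gamma_f(s_f-w)}
\]
is holomorphic for $\RE w\geqslant0$. Put $\epsilon_f=G_f(0)$. Then
$|\epsilon_\chi|=|\epsilon_f|=1$.

\begin{lem}\label{lem: Stirling}
Let $T/2\leqslant t_f\leqslant2T$. For $0\leqslant\RE w\leqslant\sigma$, we have
\[
 T^{-\nu w}G_f(w)\ll_\sigma(1+|w|)^{2\nu\RE w}.
\]
For $\RE w=1/\CL$, we have $r_\chi^{2w}\,T^{-\nu w}G_f(w)=\epsilon_f+O(|w|)$.
\end{lem}

\begin{proof}
The function $G_f$ is a product of $2\nu$ gamma quotients. By Stirling's formula,
the $\nu$ quotients that are free of $t_f$ are $O((1+|w|)^{\RE w})$, and the
others are $O((T+|w|)^{\RE w})$. This proves the first bound. It also proves the
second when $|w|\gg1$. On a small fixed disc about $w=0$, Stirling's formula gives
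$G_f'/G_f=\nu\log T+O(1)$, which settles the remaining case.
\end{proof}

\section{Analysis of the Bessel Integral}

In view of \eqref{3eq: specialize}, we need \eqref{2eq: Kuz} for
\begin{equation}\label{4eq: h}
 h(t)=y^{-2it}\varphi(t)+y^{2it}\varphi(-t),\qquad y>0.
\end{equation}
The Bessel transforms of such functions were analysed by Qi
\cite[\S 4]{Qi-RS}, \cite[\S 4]{Qi-Maass}. The next lemma is the case of his
results that we need; we recall the proof. Put
\[
 \kappa(r)=\int_{-\infty}^\infty\varphi(t)\,t\exp(2itr)\,\nd t
 =\sqrt\pi\,\varPi\,(T+i\varPi^2r)\exp(2iTr-\varPi^2r^2),
\]
and note that $\int|\kappa(r)|\,\nd r\ll T$.

\begin{lem}\label{lem: Bessel}
Let $v=xy/2$ and $v'=x/2y$. Up to negligible errors, uniform in $x$ and $y$,
\[
 H_0=\frac2{\pi^2}\kappa(-\log y),\qquad
 H(x)=\frac4{\pi^2}\int_{|r|\leqslant T^\eps/\varPi}
 \kappa(r)\cos\big(v\exp(r)+v'\exp(-r)\big)\,\nd r .
\]
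If $v+v'\leqslant T/2$, then $H(x)$ is negligible. If $v+v'\leqslant1$, then also
$H(x)\ll T(v+v')^{3/4}$.
\end{lem}

\begin{proof}
Let $\kappa_1$ be defined like $\kappa$, with an extra factor $\tanh\pi t$. The
function $\varphi(t)\,t(\tanh\pi t-1)$ and its first two derivatives are
negligible in $L^1$. Hence $(1+r^2)(\kappa_1-\kappa)(r)$ is negligible. Now
$H_0=2\pi^{-2}\kappa_1(-\log y)$, and the Mehler--Sonine formula
\[
 J_{2it}(x)-J_{-2it}(x)=\frac{2\sinh\pi t}{\pi i}
 \int_{-\infty}^\infty\cos(x\cosh r)\exp(2itr)\,\nd r
\]
gives $H(x)=4\pi^{-2}\int\kappa_1(r)\cos(x\cosh(r+\log y))\,\nd r$. The two
formulae follow.

If $v+v'\leqslant T/2$, the phases $2Tr\pm(v\exp(r)+v'\exp(-r))$ have first
derivative $\gg T$ and higher derivatives $\ll T$ on $|r|\leqslant1$. So each
partial integration saves $\varPi/T$.

If $v+v'\leqslant1$, then $x\leqslant1$. Move the contour in the definition of
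$H(x)$ to $\RE(2it)=3/4$. On that line
$J_{2it}(x)/\cosh\pi t\ll x^{3/4}(1+|t|)^{-5/4}$ and
$|y^{\pm2it}|=y^{\pm3/4}$, which gives the last bound.
\end{proof}

\section{Exponential Sums}

\subsection{Application of the Vorono\"{\i} Formula}

\begin{lem}\label{lem: Voronoi}
Let $\nu=3$, and let $w\in C_c^\infty[1,2]$ have $C^3$-norm $O(1)$. Let $b$ and
$c\geqslant1$ be integers, $\beta\in\BR$, $Y>0$, and $R\geqslant1+Y|\beta|$. Then
\[
 \sum_nA(m,n)\,e\Big(n\Big(\frac bc+\beta\Big)\Big)w\Big(\frac nY\Big)
 \ll(mcR)^\eps\rho(m)\,c^{3/2}R^{2}.
\]
\end{lem}

\begin{proof}
By \eqref{3eq: Mobius} it is enough to treat $m=1$, since the substitution
$n\to dn$ preserves $Y|\beta|$. We may assume $(b,c)=1$ and $Y\geqslant1/2$. Let
$\widetilde\psi$ be the Mellin transform of $\psi(x)=w(x)e(Y\beta x)$. The
Vorono\"{\i} formula \cite{MS,GL} expresses the sum as
\[
 \frac1{2\pi i}\int_{(-\eps)}\widetilde\psi(s)\,Y^sc^{1-3s}\sum_\pm G_\pm(s)
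 \sum_{n_1|c}\sum_{n_2=1}^\infty
 \frac{A(n_2,n_1)\,S(\overline b,\pm n_2;c/n_1)}{n_1^{1-2s}\,n_2^{1-s}}\,\nd s .
\]
Here the $G_\pm$ are linear combinations of the gamma quotients in the functional
equations of the even and odd twists of $F$. On this line
$G_\pm(s)\ll(1+|s|)^{3/2+3\eps}$. By the Weil bound, \eqref{3eq: rho} and
\eqref{3eq: A, B}, the double sum is $O(c^{1/2+\eps})$. Plancherel's theorem gives
\[
 \int_{(-\eps)}|\widetilde\psi(s)|^2(1+|s|/R)^6\,|\nd s|\ll1 .
\]
Hence $\int|\widetilde\psi(s)|(1+|s|)^{3/2+3\eps}|\nd s|\ll R^{2+3\eps}$ by the
Cauchy inequality, and the lemma follows.
\end{proof}

\subsection{Sums with Mollified Coefficients}

Assume $\|W\|\leqslant1$ until the end of \S\ref{sec: mollified}. Call $\bD$
\emph{admissible} if either $\bD=1$ or
\[
 \bD=\bs(r_0,1)\,\bA_\chi\bM_\psi,
\]
where $\chi,\psi\in\SX$ and $r_0$ is $1$ or one of the conductors $r_{\chi'}$,
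$\chi'\in\SX$. Write
\[
 \bD=\sum_{m,n}\frac{d(m,n)}{m\sqrt n}\,\bs(m,n).
\]
The coefficients are supported on $m^2n\ll N$. For a fixed
$w\in C_c^\infty[1,2]$, put
\[
 S(m,X;\alpha)=\sum_n\frac{d(m,n)}{\sqrt n}\,w\Big(\frac{m^2n}{X}\Big)e(n\alpha).
\]

\begin{lem}\label{lem: S}
Let $\bD$ be admissible. Then $d(m,n)\ll T^\eps\rho(m)^2\rho(n)$, and the
following bounds hold.

\textup{(a)} For $c\geqslant1$ and $\beta\in\BR$,
\[
 \frac1c\sum_{a\,(\mathrm{mod}\,c)}\big|S(m,X;a/c+\beta)\big|^2
 \ll T^\eps\rho(m)^4\Big(1+\frac Xc\Big).
\]

\textup{(b)} If $\nu=3$, $c\leqslant T^{10}$, and
$1+X|\beta|/m^2\leqslant R\leqslant T^{10}$, then for every integer $b$,
\[
 S(m,X;b/c+\beta)\ll T^\eps\rho(m)^2\,\frac{M(cm)^{3/2}R^2}{\sqrt X}.
\]

\textup{(c)} If $\nu=2$, then $S(m,X;\alpha)\ll T^\eps\sqrt M$ for all
$\alpha\in\BR$.
\end{lem}

\begin{proof}
Everything is trivial for $\bD=1$. The factor $\bs(r_0,1)$ replaces
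$S(m,X;\alpha)$ by $r_0S(m/r_0,X/r_0^2;\alpha)$, so we may assume $r_0=1$. By
\eqref{3eq: Hecke},
\begin{equation}\label{5eq: d}
 d(m,n)=\sum_{m_1m_2g=m}\ \sum_{n_1n_2=n}A(m_1,gn_1)B(m_2,gn_2)\,
 \chi(k)\psi(l)\,W\Big(\frac{\log k}\CL\Big)P\Big(\frac{\log l}\CL\Big),
\end{equation}
where $k=m_1^2gn_1$ and $l=m_2^2gn_2$. The bound for $d(m,n)$ now follows from
\eqref{3eq: A, B}. Orthogonality and the Cauchy inequality bound the left side of
(a) by $O\big((1+X/c)\sum_n|d(m,n)|^2/n\big)$. So (a) follows from
\eqref{3eq: rho}.

For (b) and (c), insert \eqref{5eq: d} and keep the sum over $n_1$ inside. With
$Y=X/m^2n_2$, we obtain
\begin{equation}\label{5eq: S}
 S(m,X;\alpha)\ll\frac{T^\eps m}{\sqrt X}\sum_{m_1m_2g=m}\
 \sum_{n_2\leqslant M/g}\rho(m_2^2gn_2)\,|\Sigma|,
\end{equation}
\[
 \Sigma=\sum_{n_1}A(m_1,gn_1)\chi(n_1)e(n_1n_2\alpha)\,w_1(n_1/Y),
\]
where $w_1\in C_c^\infty[1,2]$ has $C^3$-norm $O(1)$. Expand $\chi(n_1)$ in the
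additive characters $e(jn_1/q_\chi)$. Put $n=gn_1$, and detect $g|n$ by the average
of $e(j'n/g)$ over $j'$ modulo $g$. Then $\Sigma$ becomes a linear combination,
with coefficients of total mass $O(1)$, of the sums
\[
 \sum_nA(m_1,n)\,e\bigg(\frac ng\Big(n_2\alpha+\frac j{q_\chi}+j'\Big)\bigg)
 w_1\Big(\frac n{gY}\Big).
\]

In case (b), the frequency differs by $n_2\beta/g$ from a fraction with
denominator $cgq_\chi$, and $gY\cdot n_2|\beta|/g=X|\beta|/m^2$. Lemma
\ref{lem: Voronoi} gives $\Sigma\ll T^\eps\rho(m_1)(cg)^{3/2}R^2$. The sum of
$\rho(n_2)$ is $O(T^\eps M/g)$. As $g\leqslant m$, \eqref{5eq: S} yields (b).

In case (c), we use Wilton's bound
$\sum_{n\leqslant x}A(1,n)e(n\alpha)\ll x^{1/2+\eps}$, which is uniform in $\alpha$
\cite[Theorem 5.3]{Iwaniec}. It gives $\Sigma\ll T^\eps\sqrt{gY}$, and
\eqref{5eq: S} yields (c).
\end{proof}

\section{Asymptotic Orthogonality}

\begin{prop}\label{prop: orth}
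There is $\delta>0$ such that, for all admissible $\bD$ and $\bD'$,
\[
 \E\,\bD(f)\overline{\bD'(f)}=\langle\bD,\bD'\rangle+O(T^{-\delta}).
\]
\end{prop}

\subsection{Application of the Kuznetsov Formula}

Primed symbols refer to $\bD'$. By \eqref{3eq: specialize},
\[
 \bD(f)\overline{\bD'(f)}=\sum_{m,n}\sum_{m',n'}
 \frac{d(m,n)\overline{d'(m',n')}}{mm'\sqrt{nn'}}
 \lambda_f(n)\lambda_f(n')\,y^{-2it_f},\qquad y=\frac{m\sqrt n}{m'\sqrt{n'}}.
\]
Apply \eqref{2eq: Kuz} to each term, with $h$ as in \eqref{4eq: h}. The part
containing $\varphi(-t_f)$ is negligible. So, up to a negligible error,
\begin{equation}\label{6eq: split}
 \sum_f\omega_f\varphi(t_f)\bD(f)\overline{\bD'(f)}
 =\mathscr D-\mathscr E+\mathscr O .
\end{equation}
Here $\mathscr D$ and $\mathscr O$ collect the diagonal and the Kloosterman terms,
and
\[
 \mathscr E=\frac2\pi\int_{-\infty}^\infty
 \omega(t)\varphi(t)\bD(t)\overline{\bD'(t)}\,\nd t .
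\]

\subsection{Asymptotic for the Diagonal Sum}

In $\mathscr D$ we have $n=n'$ and $y=m/m'$. By Lemma \ref{lem: Bessel}, the terms
with $m=m'$ give $2\pi^{-3/2}\varPi T\langle\bD,\bD'\rangle$. A term with
$m\neq m'$ is negligible unless $|\log(m/m')|\leqslant T^\eps/\varPi$.

If $\nu=3$, there is no such term, because $m,m'\ll\sqrt N\ll\varPi^{4/5}$ by
\eqref{1eq: admissible}. If $\nu=2$, each $m$ admits $O(T^\eps m/\varPi)$ values
$m'\neq m$, and the coefficients are $O(T^\eps)$. In both cases,
\begin{equation}\label{6eq: D}
 \mathscr D=2\pi^{-3/2}\varPi T\,\langle\bD,\bD'\rangle+O(T^{1+\eps}).
\end{equation}

\subsection{Estimation of the Eisenstein Term}

Put $\widehat W(z)=\int W(x)\exp(zx)\,\nd x$, so that
\begin{equation}\label{6eq: inversion}
 W(x)=\frac1{2\pi i}\int_{(1)}\widehat W(z)\exp(-zx)\,\nd z,\qquad
 \widehat W(z)\ll|z|^{-J}\quad(\RE z=1).
\end{equation}
Since $\ba(k)(t)=\sum_{k_1k_2=k}A(1,k_1)A(1,k_2)k_2^{-2it}$, we have
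\[
 \bA_\chi(t)=\sum_{k_2\leqslant T^\xi}\frac{A(1,k_2)\chi(k_2)}{k_2^{1/2+2it}}
 \cdot\frac1{2\pi i}\int_{(1)}\widehat W(z)\,k_2^{-z/\CL}
 L\Big(\frac12+\frac z\CL,F\otimes\chi\Big)\nd z .
\]
To see this, sum over $k_1$ on a line far to the right and move the line back;
$L(s,F\otimes\chi)$ is entire. The integral is $O(1)$ and does not involve $t$. By
the mean value theorem for Dirichlet polynomials and \eqref{3eq: rho},
\[
 \int\varphi(t)|\bA_\chi(t)|^2\,\nd t\ll T^\eps(\varPi+T^\xi)\ll T^{\xi+\eps}.
\]
Also $|\bM_\psi(t)|^2\ll T^\eps M$ by \eqref{3eq: sup}. The Cauchy inequality now
gives
\begin{equation}\label{6eq: E}
 \mathscr E\ll T^\eps N .
\end{equation}

\subsection{Estimation of the Off-diagonal Sum}

Apply smooth dyadic partitions of unity to $n$ and $n'$. Consider the piece with
given $m$, $m'$ and with weights $w(m^2n/X)$ and $w(m'^2n'/X')$. By symmetry we may
assume $X'\leqslant X\ll N$. For each modulus $c$, put
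\[
 \fc=cmm'.
\]
In the notation of Lemma \ref{lem: Bessel},
\[
 v=\frac{2\pi mn}{m'c}=\frac{2\pi m^2n}{\fc},\qquad
 v'=\frac{2\pi m'n'}{mc}=\frac{2\pi m'^2n'}{\fc}.
\]
If $\fc\geqslant16\pi X/T$, then $v+v'\leqslant T/2$, and these moduli contribute
a negligible amount. (For $c$ beyond a large power of $T$, use the Weil bound and
the last assertion of Lemma \ref{lem: Bessel}.)

For the other moduli, insert the integral formula for $H(x)$, split the cosine,
and open the Kloosterman sum. The variables $n$ and $n'$ separate. Since
$\int|\kappa|\ll T$, the piece is bounded, up to a negligible error, by a constant
times
\begin{equation}\label{6eq: piece}
 \frac{T}{mm'}\max_{\pm}\max_{|r|\leqslant T^\eps/\varPi}\ \sum_{c:\,\fc\ll X/T}\
 \frac1c\sum_{\substack{a\,(\mathrm{mod}\,c)\\(a,c)=1}}
 \big|S(m,X;\alpha)\,S'(m',X';\alpha')\big|,
\end{equation}
where
\[
 \alpha=\frac ac\pm\frac{m\exp(r)}{m'c},\qquad
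 -\alpha'=\frac{\overline a}c\pm\frac{m'\exp(-r)}{mc}.
\]

If $\nu=2$, then Lemma \ref{lem: S}(c) bounds \eqref{6eq: piece} by
$T^\eps MN/mm'$. Hence
\begin{equation}\label{6eq: O2}
 \mathscr O\ll T^\eps MN\qquad(\nu=2).
\end{equation}

Let $\nu=3$. At $r=0$, the frequencies $\alpha$ and $\alpha'$ are fractions with
denominators $cm'$ and $cm$. So Lemma \ref{lem: S}(b) applies to both sums with
\[
 R\asymp\frac{T^\eps X}{\fc\varPi};
\]
note that $X/\fc\varPi\gg1$. For the first sum we use
\[
 S(m,X;\alpha)\ll T^\eps\rho(m)^2\frac{M\fc^{3/2}R^2}{\sqrt X}.
\]
The second sum may be short, so we combine (a) and (b). As
$\min\{A,B\}\leqslant\sqrt{AB}$,
\begin{align*}
 \frac1c\sum_a|S'(m',X';\alpha')|
 &\ll T^\eps\rho(m')^2\min\bigg\{1+\sqrt{\frac{X'}c},\ \frac{M\fc^{3/2}R^2}{\sqrt{X'}}\bigg\}\\
 &\ll T^\eps\rho(m')^2\,\frac{M^{1/2}\fc^{3/4}R}{c^{1/4}} .
\end{align*}
Thus \eqref{6eq: piece} is
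\[
 \ll T^{1+\eps}\,\frac{\rho(m)^2\rho(m')^2}{mm'}\cdot
 \frac{M^{3/2}X^{5/2}}{\varPi^3}\sum_{c\ll N}\frac1{\fc^{3/4}c^{1/4}} .
\]
The sum over $c$ is $O(\log T)$. Summing over $m$, $m'$ by \eqref{3eq: rho}, and
over the dyadic pieces, we obtain
\begin{equation}\label{6eq: O3}
 \mathscr O\ll\frac{T^{1+\eps}M^{3/2}N^{5/2}}{\varPi^3}\qquad(\nu=3).
\end{equation}

\subsection{Conclusion}

The conditions \eqref{1eq: admissible} say exactly that \eqref{6eq: O2} and
\eqref{6eq: O3} are $O(\varPi T^{1-\delta})$ for some $\delta>0$. In both cases
they imply $\xi+\theta<1+\mu$, so the same holds for \eqref{6eq: E}. Proposition
\ref{prop: orth} now follows from \eqref{6eq: split} and \eqref{6eq: D}.

\section{The Mollified Moments}\label{sec: mollified}

We now prove Theorem \ref{thm: moments}. Proposition \ref{prop: orth} with
$\bD'=1$ gives $\E\,1=1+o(1)$ and \eqref{1eq: first}, since
$\langle\bA_\chi\bM_\chi,1\rangle=W(0)$.

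\subsection{Setup}

By \eqref{3eq: specialize} we have $r_\chi^{-2it_f}=\bs(r_\chi,1)(f)$. So
Proposition \ref{prop: orth} reduces the other three moments to
\[
 I=\big\langle\bs(r_1,1)\bA_{\chi_1}\bM_{\psi_1},\
 \bs(r_2,1)\bA_{\chi_2}\bM_{\psi_2}\big\rangle
\]
in the following cases.
\[
\begin{array}{c|cccccc}
 &\chi_1&\psi_1&\chi_2&\psi_2&r_1&r_2\\ \hline
 \eqref{1eq: second}&\chi&\chi&\chi&\chi&1&1\\
 \eqref{1eq: cross}&\chi&\chi&\chi'&\chi'&1&1\\
 \eqref{1eq: dual}&\chi'&\chi&\chi&\chi'&r_\chi&r_{\chi'}
\end{array}
\]
We evaluate $I$ by the Fourier method for smooth sieve weights
\cite[Appendix D]{GT}. The Euler product that arises is of the kind familiar from
the ratios conjectures \cite{CFZ}. By \eqref{6eq: inversion},
\begin{equation}\label{7eq: I}
 I=\frac1{(2\pi i)^4}\int\widehat W(z_1)\widehat{\overline W}(z_2)
 \widehat P(y_1)\widehat P(y_2)\,
 Z\Big(\frac{z_1}\CL,\frac{z_2}\CL,\frac{y_1}\CL,\frac{y_2}\CL\Big)
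 \nd z_1\nd z_2\nd y_1\nd y_2 .
\end{equation}
All four variables have real part $1$, and $Z(s_1,s_2,u_1,u_2)$ is the series
\[
 \sum_{k_1,l_1,k_2,l_2}
 \frac{\chi_1(k_1)\psi_1(l_1)\overline{\chi_2(k_2)\psi_2(l_2)}\,
 \big\langle\bs(r_1,1)\ba(k_1)\bb(l_1),\,\bs(r_2,1)\ba(k_2)\bb(l_2)\big\rangle}
 {k_1^{1/2+s_1}\,l_1^{1/2+u_1}\,k_2^{1/2+s_2}\,l_2^{1/2+u_2}} .
\]

\subsection{The Euler Product}

The Haar measure is a product measure, so $Z=\prod_pZ_p$. By
\eqref{3eq: rho(p)} and \eqref{3eq: sup}, each $Z_p$ converges absolutely and
uniformly on the region $\mathfrak R$ where all four real parts are non-negative.

Let $\mathcal S$ be the set of primes dividing $D\prod_\chi q_\chi$. The inner
product vanishes unless $r_1^2k_1l_1=r_2^2k_2l_2$. Also
$\ba(p)=-\bb(p)=A(1,p)\bs(1,p)$. Therefore, for $p\notin\mathcal S$,
\[
 Z_p=1+\frac{|A(1,p)|^2}{p}
 \bigg(\frac{\chi_1(p)}{p^{s_1}}-\frac{\psi_1(p)}{p^{u_1}}\bigg)
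 \bigg(\frac{\overline{\chi_2}(p)}{p^{s_2}}-\frac{\overline{\psi_2}(p)}{p^{u_2}}\bigg)
 +O\bigg(\frac{\rho(p)^4}{p^2}\bigg)
\]
on $\mathfrak R$. By \eqref{3eq: rho}, the series $Z$ converges absolutely on the
contours in \eqref{7eq: I}, and it is $O(\CL^{C_0})$ there for some $C_0$. As $J$
is large, we may restrict \eqref{7eq: I} to $|z_i|,|y_i|\leqslant\sqrt\CL$, with
an error $o(1)$. On this range the arguments of $Z$ tend to zero.

Let $\Lambda(s,\psi)$ be $L(1+s,F\otimes\psi\times\widetilde F)$ with the Euler
factors at $\mathcal S$ removed. Its factor at $p$ is
$1+|A(1,p)|^2\psi(p)p^{-1-s}+O(\rho(p)^4/p^2)$. Hence
\begin{equation}\label{7eq: Z}
 Z=\frac{\Lambda(s_1+s_2,\chi_1\overline{\chi_2})\,
 \Lambda(u_1+u_2,\psi_1\overline{\psi_2})}
 {\Lambda(s_1+u_2,\chi_1\overline{\psi_2})\,
 \Lambda(u_1+s_2,\psi_1\overline{\chi_2})}\cdot Z^\flat .
\end{equation}
By \eqref{3eq: rho}, the Euler product $Z^\flat$ converges uniformly on
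$\mathfrak R$. So it is bounded and continuous there.

If $\psi$ is principal, then $\Lambda(s,\psi)$ has a simple pole at $s=0$. Suppose
instead that $\psi=\chi\overline{\chi'}$ with $\chi\neq\chi'$. Then
$F\otimes\psi$ is ramified at a prime not dividing $D$, and so differs from $F$.
In this case $\Lambda(s,\psi)$ is holomorphic at $s=0$, and it is non-zero there by
Shahidi's theorem \cite{Shahidi}.

\subsection{Conclusion}

In the first two rows of the table, $\chi_i=\psi_i$ and $r_i=1$. Since $\ba$ and
$\bb$ are inverse under Dirichlet convolution, every $Z_p$ equals $1$ at the
origin. The local factors of the quotient in \eqref{7eq: Z} also cancel there.
Thus $Z^\flat=1+o(1)$ on our range.

In the first row, all four factors in \eqref{7eq: Z} have the same pole. So
\[
 Z=\frac{(z_1+y_2)(y_1+z_2)}{(z_1+z_2)(y_1+y_2)}\,(1+o(1)).
\]
Insert this into \eqref{7eq: I} and restore the full contours. Then write
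\[
 \frac1{(z_1+z_2)(y_1+y_2)}=\int_0^\infty\!\!\int_0^\infty
 \exp\big(-(z_1+z_2)x-(y_1+y_2)u\big)\,\nd x\,\nd u .
\]
By \eqref{6eq: inversion}, the integral over $z_1$, $y_2$ is
$-W'(x)P(u)-W(x)P'(u)$. The integral over $y_1$, $z_2$ is its complex conjugate.
This proves \eqref{1eq: second}.

In the second row, all four factors tend to
$\Lambda(0,\chi\overline{\chi'})\neq0$. So $Z=1+o(1)$, which proves
\eqref{1eq: cross}.

In the third row, the numerator of \eqref{7eq: Z} is bounded, while both factors
of the denominator have a pole. So $Z\ll|z_1+y_2||y_1+z_2|/\CL^2$, which proves
\eqref{1eq: dual}. The proof of Theorem \ref{thm: moments} is complete.

\section{Proof of the Non-vanishing Results}

Write $\|\phi\|_2^2=\E\,|\phi|^2$. By homogeneity, Theorem \ref{thm: moments}
applies to any fixed $W$. It also gives the uniform bound
\begin{equation}\label{8eq: uniform}
 \|A_\chi[W]\,M_\chi\|_2\ll\|W\|,
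\end{equation}
where we have displayed the dependence of $A_\chi$ on $W$.

\subsection{The Approximate Functional Equation}

Let $0<\eta<1$ and $\nu/2+\eta<\xi_1<\xi$. Fix a smooth real function $\Omega$ on
$\BR$ such that
\[
 \Omega(x)+\Omega(\nu-x)=1,\qquad \Omega(x)=0\quad\text{for }x\geqslant\nu/2+\eta .
\]
Fix a real $\Omega_1\in C_c^\infty[-1,\xi]$ equal to $1$ on $[0,\xi_1]$. From now
on $U_\chi$ and $U^*_\chi$ are formed with $W=\Omega\Omega_1$. This $W$ agrees
with $\Omega$ on $[0,\infty)$, and $W(0)=1$. Put $\SV=\SV(W)$.

\begin{lem}\label{lem: AFE}
We have
\[
 L_\chi(s_f,f)M_\chi(f)=U_\chi(f)+\epsilon_\chi\epsilon_f\,U^*_\chi(f)+E_\chi(f),
 \qquad \|E_\chi\|_2\ll1/\CL .
\]
\end{lem}

\begin{proof}
All the terms grow at most polynomially in $T$ and $t_f$. So the forms with
$t_f\notin[T/2,2T]$ contribute negligibly, and we ignore them.

Let $\widehat\Omega(z)=-z^{-1}\int\Omega'(x)\exp(zx)\,\nd x$. This function decays
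rapidly on vertical lines. Its only pole is at $z=0$, and is simple with residue
$1$. The inversion formula in \eqref{6eq: inversion} holds for $\Omega$, and
$\widehat\Omega(-z)=-\exp(-\nu z)\widehat\Omega(z)$. Start from
\[
 A_\chi[W](f)=\frac1{2\pi i}\int_{(\CL)}\widehat\Omega(z)L_\chi(s_f+z/\CL,f)\,\nd z .
\]
Move the line to $\RE z=-\CL$, replace $z$ by $-z$, and apply \eqref{3eq: FE}. With
$w=z/\CL$, we find that $L_\chi(s_f,f)-A_\chi[W](f)$ equals
\[
 \frac{\epsilon_\chi r_\chi^{-2it_f}}{2\pi i}\int_{(\CL)}\widehat\Omega(z)\,
 r_\chi^{2w}\,T^{-\nu w}G_f(w)
 \sum_k\frac{\overline{a_f(k)\chi(k)}}{k^{1/2+w}}\,\nd z .
\]

On $\RE w=\sigma>0$ we have
$\widehat\Omega(z)\ll_jT^{\sigma(\nu/2+\eta)}|z|^{-j}$ for every $j\geqslant1$.
Taking $\sigma$ large and using Lemma \ref{lem: Stirling}, we see that the terms
with $k\geqslant T^{\xi_1}$ are negligible in total absolute value. We may
therefore insert the factor $\Omega_1(\log k/\CL)$. The sum over $k$ becomes
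\[
 \overline{A_\chi[W_z](f)},\qquad W_z(x)=\Omega_1(x)\exp(-\overline zx).
\]

Now move the line to $\RE z=1$. By Lemma \ref{lem: Stirling}, the factor
$r_\chi^{2w}T^{-\nu w}G_f(w)$ equals $\epsilon_f+O(|z|/\CL)$. By inversion, the
term $\epsilon_f$ contributes
$\epsilon_\chi\epsilon_fr_\chi^{-2it_f}\overline{A_\chi[W](f)}$. For the rest, the
Minkowski inequality and \eqref{8eq: uniform} give
\[
 \|E_\chi\|_2\ll\frac1\CL\int_{(1)}|z\,\widehat\Omega(z)|\,\|W_z\|\,|\nd z|
 \ll\frac1\CL,
\]
since $\|W_z\|\ll|z|^J$.
\end{proof}

\subsection{Averaging over the Characters}

\begin{prop}\label{prop: smooth}
As $T\to\infty$, we have
\begin{equation}\label{8eq: upper}
 \E\,\mathbf 1_{n(f)=0}\leqslant\frac{4\SV}K+o(1).
\end{equation}
If $K\geqslant\SV$, then also
\begin{equation}\label{8eq: lower}
 \frac1K\,\E\,n(f)\geqslant\frac14\bigg(\frac1{\sqrt{\SV}}-\frac1{\sqrt K}\bigg)^2+o(1).
\end{equation}
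\end{prop}

\begin{proof}
Put $Y_\chi(f)=L_\chi(s_f,f)M_\chi(f)$. Since $\epsilon_f$ does not depend on
$\chi$, Lemma \ref{lem: AFE} gives
\begin{equation}\label{8eq: sum}
 \sum_{\chi\in\SX}Y_\chi=K+\Sigma_1+\epsilon_f\Sigma_2+\sum_{\chi\in\SX}E_\chi,
\end{equation}
where
\[
 \Sigma_1=\sum_{\chi\in\SX}(U_\chi-1),\qquad
 \Sigma_2=\sum_{\chi\in\SX}\epsilon_\chi U^*_\chi .
\]
The $\epsilon_\chi$ do not depend on $f$, and $|U^*_\chi|=|U_\chi|$. So Theorem
\ref{thm: moments} yields
\[
 \E\,\Sigma_1=o(1),\qquad \|\Sigma_1\|_2^2=K(\SV-1)+o(1),\qquad
 \|\Sigma_2\|_2^2=K\SV+o(1).
\]
As $|\epsilon_f|=1$, it follows that
$\|\sum_\chi Y_\chi-K\|_2\leqslant2\sqrt{K\SV}+o(1)$. The function inside the norm
equals $-K$ whenever $n(f)=0$. This proves \eqref{8eq: upper}.

Next, average \eqref{8eq: sum} over $f$ and bound the mean of
$\epsilon_f\Sigma_2$ by the Cauchy inequality. We get
\[
 \Big|\sum_\chi\E\,Y_\chi\Big|\geqslant K-\sqrt{K\SV}+o(1).
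\]
On the other hand, $\|Y_\chi\|_2^2\leqslant4\SV+o(1)$ by Lemma \ref{lem: AFE}. A
second application of the Cauchy inequality gives
\[
 \Big|\sum_\chi\E\,Y_\chi\Big|^2\leqslant\E\,n(f)\cdot\big(4K\SV+o(1)\big),
\]
and \eqref{8eq: lower} follows.
\end{proof}

\subsection{Choice of the Parameters}

Since $\Omega(0)=P(0)=1$, we have
\[
 \SV=\int_0^\infty\Omega'^2\int_0^\infty P^2+\int_0^\infty\Omega^2\int_0^\infty P'^2
 +\frac12 .
\]
Let $P$ approximate $\max\{1-u/\theta,0\}$ in the Sobolev space $H^1(0,\infty)$.
Let $\Omega$ approximate, in the same space, the function that falls linearly from
$1$ to $0$ on $[\nu/2-\eta,\nu/2+\eta]$. Then $\SV$ is as close as we please to
\[
 \frac\theta{6\eta}+\frac{\nu/2-\eta/3}{\theta}+\frac12 .
\]

Let $\nu=3$ and $\varDelta=16\mu-15>0$. We can find $\xi>\nu/2+\eta$ satisfying
\eqref{1eq: admissible} as soon as $10\eta+16\theta<\varDelta$. Take
$\theta=\varDelta/17$ and $\eta=\varDelta/180$. For $\nu=2$ the condition is
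$\eta+2\theta<\mu$, and we take $\theta=\mu/3$ and $\eta=\mu/4$. In this way we
achieve
\begin{equation}\label{8eq: V}
 \SV<\frac{27.8}{16\mu-15}\quad(\nu=3),\qquad\qquad
 \SV<\frac{3.5}\mu\quad(\nu=2).
\end{equation}

\subsection{Removal of the Smooth Weight}

We average over the centre of the Gaussian, as in \cite{IJ}. For $T_1<T_2$,
\[
 \frac1{\sqrt\pi\,\varPi}\int_{T_1}^{T_2}\varphi_{T',\varPi}(t)\,\nd T'
 =\mathbf 1_{[T_1,T_2]}(t)+O\big(\varphi_{T_1,\varPi}(t)+\varphi_{T_2,\varPi}(t)\big).
\]
Let $\E_{T'}$ be the average \eqref{1eq: E} with centre $T'$. If
$T_1,T_2\in[T/2,2T]$ and $0\leqslant\phi\leqslant1$, it follows that
\begin{equation}\label{8eq: unsmooth}
 \sum_{T_1\leqslant t_f\leqslant T_2}\omega_f\,\phi(f)
 =\frac2{\pi^2}\int_{T_1}^{T_2}T'\,\E_{T'}\phi\ \nd T'+O(\varPi T).
\end{equation}
Apply this with $\phi$ equal to $1$, $n(f)/K$ and $\mathbf 1_{n(f)=0}$. We
conclude that \eqref{8eq: upper} and \eqref{8eq: lower} also hold for the harmonic
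average over $[T_1,T_2]$, provided that $\varPi=o(T_2-T_1)$.

To prove Theorem \ref{thm: short}, take $[T_1,T_2]=[T-T^\mu,T+T^\mu]$. Use all of
the above with an exponent $\mu'<\mu$ in place of $\mu$. If $\mu'$ is close to
$\mu$, then \eqref{8eq: V} gives $\SV<V$, and \eqref{1eq: short} and
\eqref{1eq: short, 2} follow.

\subsection{Removal of the Harmonic Weight}

Let $\nu=3$ and $[T_1,T_2]=[T/2,T]$. Take $\mu$ so close to $1$ that
\eqref{8eq: V} gives $\SV\leqslant27.9$. In this subsection the implied constants
are absolute, and $T$ is large in terms of $F$ and $\SX$.

If $K\geqslant28$, then \eqref{8eq: lower}, \eqref{8eq: unsmooth} and
\eqref{2eq: Luo} give
\[
 KT^2\ll\sum_{t_f\leqslant T}\omega_f\,n(f)
 \leqslant\Big(K\sum_{t_f\leqslant T}\omega_f^2\Big)^{1/2}
 \Big(\sum_{t_f\leqslant T}n(f)\Big)^{1/2}
 \ll\sqrt K\,T\Big(\sum_{t_f\leqslant T}n(f)\Big)^{1/2}.
\]
Hence $\sum_{t_f\leqslant T}n(f)\gg KT^2$. By the Weyl law, this is Theorem
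\ref{thm: main}.

Next, let $\sum^0$ denote summation over the $f$ with $t_f\leqslant T$ and
$n(f)=0$. Adding up dyadic intervals in \eqref{8eq: upper} and
\eqref{8eq: unsmooth}, we get $\sum^0\omega_f\ll T^2/K$. By \eqref{2eq: Luo},
\[
 {\sum}^0\,1\leqslant\Big({\sum}^0\omega_f\Big)^{1/2}
 \Big(\sum_{t_f\leqslant T}\omega_f^{-1}\Big)^{1/2}\ll\frac{T^2}{\sqrt K}.
\]
This is Theorem \ref{thm: almost all}.

Finally, there are $64$ real characters modulo $9240=8\cdot3\cdot5\cdot7\cdot11$,
and $32$ of them are even. Let $\SX$ consist of the primitive characters that
induce these $32$. By Theorem \ref{thm: main}, for each large $T$ some
$\chi\in\SX$ has $L_\chi(s_f,f)\neq0$ for $\gg T^2$ forms $f$ with
$t_f\leqslant T$. The corresponding $f\otimes\chi$ are distinct newforms, of
trivial nebentypus and of level dividing $N_0$. The total number of such newforms
with spectral parameter up to $T$ is $O(T^2)$, by the Weyl law for
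$\Gamma_0(N_0)$. This proves Corollary \ref{cor: Luo}.

\end{document}
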